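\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\M{{\mathbb M}}
\def\eps{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\wl}[1]{\langle#1\rangle}
\newcommand{\tL}{\tilde\Lambda}

\title{GLOBAL SOLUTIONS OF FINITE ENERGY\\ FOR THE DYNAMICAL ELASTICA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the motion of an inextensible elastic wire without rotational
inertia, in any dimension, for initial data of finite energy and
arbitrary size. For an infinite wire that thickens towards one end, for
instance along an arbitrarily narrow cone, we prove that weak solutions
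exist for all time, with no damping, unless the wire is initially
straight. For a closed loop the same holds as soon as friction acts on
some arc, however short. The difficulty is that short bending waves
make the tension oscillate, so that a weak limit of solutions can be
stiffer than the wire itself. We show that the energy of these waves
satisfies a homogeneous differential inequality along the wire, and
hence vanishes everywhere or nowhere. For the uniform frictionless loop
we obtain global solutions only up to the scalar stiffness correction.
It is bounded by the energy that has been lost, and it vanishes as long
as a smooth solution exists.
\end{abstract}

\section{Introduction}

\subsection{Statement of the results}

Let $x(s,t)\in\R^d$, $d\ge2$, be the position at time $t$ of the point
with arc length $s$ on a thin inextensible wire. The parameter $s$
ranges over $\M=\R/2\pi\mathbb Z$ for a closed loop, and over $\M=\R$
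for an infinite wire. We write $u=x_s$ for the unit tangent, $v=x_t$ for
the velocity, and $\kappa=|u_s|$ for the curvature. The energy is
\begin{equation}
E(t)=\frac12\int_\M\bigl(\rho|v|^2+\beta\kappa^2\bigr)\,ds\ ,
\end{equation}
where the mass density $\rho(s)$ and the bending stiffness $\beta(s)$
are smooth and bounded below by positive constants. The equation of
motion is
\begin{equation}\label{eq:main}
\rho\,x_{tt}+(\beta x_{ss})_{ss}=(\lambda u+a\,u_t)_s\ ,\qquad |u|=1\ .
\end{equation}
The tension $\lambda(s,t)$ is the Lagrange multiplier for the
constraint. The bounded continuous function $a(s)\ge0$ describes a
friction that resists the rotation of the tangent. For $a=0$,
Eq.~\eqref{eq:main} is the conservative dynamical Euler elastica.

Burchard and Thomas~\cite{BT} proved that the uniform frictionless loop
in $\R^3$ is locally well-posed in $H^{7/2}\times H^{3/2}$. They asked
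when solutions exist for all time, and singled out the energy space
$H^2\times L^2$ as the natural setting for this question. They also
asked for an existence theory for the infinite wire, where the elliptic
equation for the tension has an infrared divergence. We address both
questions by constructing global solutions in the energy space.

By \emph{finite-energy data} we mean a curve $x_0\in H^2_{\rm loc}$ with
unit tangent $u_0$ and a velocity $v_0$, such that the energy $E_0$ is
finite and $u_0\cdot\partial_sv_0=0$ as a distribution. At this
regularity the tension need not be a function. It will have the form
\begin{equation}\label{eq:lambda}
\lambda=\Lambda_t+\ell\ ,
\end{equation}
where $\Lambda$ is locally in $L^\infty_tH^1_s$ and $\ell$ is a Radon
measure. Since $u$ is continuous and $u_t=v_s$, the Leibniz rule defines
the product
\begin{equation}\label{eq:product}
\lambda u=(\Lambda u)_t-(\Lambda v)_s+\Lambda_sv+\ell u\ .
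\end{equation}
A \emph{global weak solution} is a motion with $|u|=1$ and
$x-x_0\in W^{1,\infty}_{\rm loc}([0,\infty);L^2(\rho\,ds))$ that has the
following properties.
\begin{enumerate}
\item[(i)] For almost every $t>0$,
$E(t)+\int_0^t\!\int a|u_t|^2\,ds\,dt'\le E_0$.
\item[(ii)] Eq.~\eqref{eq:main} holds in the sense of distributions for
$t>0$, with a tension of the form~\eqref{eq:lambda} for which $\Lambda$
and $\Lambda_s$ are locally bounded.
\item[(iii)] $x(\cdot,0)=x_0$, and $(v,u_s)\to(v_0,\partial_su_0)$ in
the energy norm as $t\to0$ outside a null set.
\end{enumerate}
Our main result concerns the conservative equation.

\begin{theorem}\label{thm:line}
Let $\M=\R$ and $a=0$. Assume that $\rho\beta$ is nondecreasing on
$[0,\infty)$, and that
\begin{equation}\label{eq:taper}
\int_0^\infty\frac{ds}{\beta}<\infty\ ,\qquad
\int_0^\infty\Bigl(\frac\rho\beta\Bigr)^{1/4}ds=\infty\ .
\end{equation}
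Then Eq.~\eqref{eq:main} has a global weak solution for all
finite-energy data such that $x_0$ is not a straight line. If $x_0$ is a
straight line, there is a solution if and only if $v_0=0$.
\end{theorem}

The first condition in Eq.~\eqref{eq:taper} says that one end of the
wire has finite total compliance. The second says that bending waves
need infinite time to reach that end. A round wire of radius $r(s)$ has
$\rho\propto r^2$ and $\beta\propto r^4$, so both conditions hold if $r$
grows like $\eps s^\gamma$ with $1/4<\gamma\le2$ and any $\eps>0$. The
wire may be uniform on $(-\infty,L]$, with $L$ as large as we like. The
last sentence of the theorem shows that the infrared divergence
obstructs existence only for the straight line.

A loop has no end to which waves can escape, but any friction serves the
same purpose.

\begin{theorem}\label{thm:friction}
Let $\rho$ and $\beta$ be arbitrary, and assume that $a\not\equiv0$.
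Then Eq.~\eqref{eq:main} has a global weak solution for all
finite-energy data on the loop, and for all finite-energy data on the
line such that $x_0$ is not straight.
\end{theorem}

In both theorems, the solution is a limit of motions with friction
$a+1/n$, whose velocities and curvature vectors converge \emph{strongly}
in $L^2_{\rm loc}$ of space-time. For the uniform frictionless loop our
conclusion is weaker.

\begin{theorem}\label{thm:loop}
Let $\M$ be the circle, $\rho=\beta=1$ and $a=0$. For all finite-energy
data there are a motion $x$ and a function $R(s,t)$, Lipschitz in $s$,
such that \emph{(i)--(iii)} hold with Eq.~\eqref{eq:main} replaced by
\begin{equation}\label{eq:relaxed}
x_{tt}+\bigl((1+R)x_{ss}\bigr)_{ss}=(\lambda u)_s\ ,\qquad
0\le R\le4\pi\bigl(E_0-E(t)\bigr)\ .
\end{equation}
If Eq.~\eqref{eq:main} has a smooth solution on $[0,T]$ with the same
data, then $x$ coincides with it and $R=0$ on $[0,T]$.
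\end{theorem}

\subsection{Related mechanical and analytical problems}

Caflisch and Maddocks~\cite{CM} proved global existence for a planar
elastica whose kinetic energy contains the rotational inertia
$\frac12\int|u_t|^2$. Koiso and Sugimoto~\cite{KS} extended this to all
dimensions. With that term, the tangent solves a semilinear wave
equation of second order, and the energy controls $u_t$ in $L^2$.
Without it, the energy controls $u_t$ only in $H^{-1}$. For that case,
short-time existence is proved in~\cite{BT} and by Koiso~\cite{K}, and
Deliyianni and Webster~\cite{DW} treat a cantilever with damping along
its whole length. Overdamped filaments have a global theory in the
energy space, see~\cite{AO,O}. To our knowledge,
Theorem~\ref{thm:line} is the first global existence theorem for general
data for an elastica with neither rotational inertia nor dissipation.
Tapered elasticae are a standard model for whips~\cite{GM}.

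The correction $R$ in Eq.~\eqref{eq:relaxed} is related to the extra
force that Rubin and Ungar~\cite{RU} and Takens~\cite{Ta} found for
oscillations about a stiff constraint. Drivas and Glukhovskiy~\cite{DG}
predict formally that longitudinal oscillations of a nearly inextensible
thread generate a bending stiffness of this kind. Here the wire is
exactly inextensible, and the oscillations are driven by bending waves.
Kirchhoff's nonlocal string equation poses a similar difficulty in the
energy space; for the integrable Pohozaev law it has been overcome
in~\cite{CKV}.

Several of our tools are borrowed. The tension is eliminated by an
exterior product, as in Shatah's construction of weak wave
maps~\cite{Sh}. The time integral $\Lambda$ of the tension is the
\emph{striction} of Dichmann and Maddocks~\cite{DM}, and the balance law
in Lemma~\ref{lem:pseudo} is classical for smooth rods~\cite{MD}. We
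compare the limit of a balance law with the balance law of the limit, as
in Lions' theory of compressible flow~\cite{L}. Propagation of
compactness is familiar from the control of semilinear Schr\"odinger
equations~\cite{DGL}. There the nonlinearity is of lower order, whereas
here it contributes to the defect at top order.

\subsection{Description of the proof}

Consider a standing bending wave with wave number $N$ and energy of
order one. It shortens the wire by an amount of order $N^{-2}$, and it
oscillates with frequency of order $N^2$. The constraint therefore
forces a longitudinal velocity of order one, and a tension of order
$N^2$. Consequently $\Lambda$ may oscillate in time with an amplitude
that does not decrease as $N\to\infty$, although it is quite regular
in~$s$.

Section~\ref{sect:reform} collects the balance laws that we need. In
Section~\ref{sect:est} we construct solutions with friction everywhere,
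and bound their tension independently of the friction. The infrared
divergence is avoided because an inextensible curve that is not straight
cannot be straightened by a square integrable displacement.

In Section~\ref{sect:limit} we let the added friction tend to zero. The
limit has stiffness $\beta+R/\rho$, where $R$ is the variance of the
oscillations of $\Lambda$. Let $I$ be twice the limiting energy density
of the short bending waves. The balance of pseudomomentum, a virial
identity, and two consequences of the constraint combine to
\[
\Bigl|\partial_s\Bigl((\beta/\rho)^{1/4}I\Bigr)\Bigr|
\le\tfrac12\,k(s)\,(\beta/\rho)^{1/4}I\ ,
\]
where $k$ is a bound for the $s$-derivative of the oscillating part of
$\Lambda/\sqrt{\rho\beta}$. This is the main step. All terms that
involve the curvature of the limit cancel, so the inequality is
homogeneous in $I$. The theorems follow in Section~\ref{sect:proof}.
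Friction makes $I$ vanish on an arc, and hence everywhere. For a tapered
wire $k$ is integrable, so a nonzero $I$ would carry infinite energy.

We do not prove uniqueness or regularity of weak solutions. We also do
not know whether $R$ can be removed for a uniform frictionless wire. On
the line we lack an integrable bound $k$. On the loop, a bound on the
energy alone cannot exclude $R$, see Remark~\ref{rem:example}.

\section{A Reformulation}\label{sect:reform}

\subsection{Impulse and angular momentum}

For a motion of bounded energy we have, locally, $u\in L^\infty H^1$ and
$u_t=v_s\in L^\infty H^{-1}$. (The first space always refers to time.)
Hence $u$ is continuous, $u(\cdot,t)$ is locally bounded in $H^1$ for
every $t$, and $|u|^2=1$ may be differentiated in time. In terms of the
tangential velocity $\tau=u\cdot v$, this gives
\begin{equation}\label{eq:constraint}
u\cdot v_s=0\ ,\qquad\tau_s=u_s\cdot v\ .
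\end{equation}
We will often use that a sequence which is bounded in $L^\infty H^1$,
with time derivatives bounded in $L^2H^{-1}$, has a uniformly convergent
subsequence. This follows by interpolation from the Arzel\`a--Ascoli
theorem.

Set $g=au_t$. In terms of the time integral $m$ of the force in the
wire, Eq.~\eqref{eq:main} becomes
\begin{equation}\label{eq:m}
m_s=\rho v\ ,\qquad m_t=-(\beta u_s)_s+\lambda u+g\ .
\end{equation}
We fix an initial value $m_0$ with $\partial_sm_0=\rho v_0$. On the loop
this requires $\int\rho v_0=0$, which we arrange by a Galilean
transformation. Since $v\wedge m_s=0$, the exterior product
$\omega=u\wedge m$ satisfies
\begin{equation}\label{eq:wedge}
\omega_t=\bigl(v\wedge m-\beta\,u\wedge u_s\bigr)_s+u\wedge g\ ,\qquad
\omega(\cdot,0)=u_0\wedge m_0\ .
\end{equation}
The tension has disappeared. The term $v\wedge m$ is not weakly
continuous, however, because nothing controls the time derivative of
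$u\cdot m$.

\subsection{Pseudomomentum}

The next lemma justifies multiplying the equation of motion by $u$. We
allow the stiffness to depend on time.

\begin{lemma}\label{lem:pseudo}
On a space-time rectangle, let $x$ be a motion of bounded energy with
$|u|=1$ and
\[
\rho v_t+(bu_s)_{ss}=(\lambda u+g)_s\ .
\]
Here $b$ and $b_s$ are bounded, $g\in L^2$ satisfies $g\cdot u=0$, and
$\lambda$ is as in Eq.~\eqref{eq:lambda}. If either $\Lambda_s$ is
bounded or $v_s\in L^2$, then
\begin{equation}\label{eq:pseudo}
(\rho\tau)_t=\Bigl(\lambda+\tfrac12\rho|v|^2+\tfrac32b\kappa^2\Bigr)_s
-\tfrac12\rho_s|v|^2+\tfrac12b_s\kappa^2-g\cdot u_s\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be convolution in $s$ with $j_h=h^{-1}j(\cdot/h)$, where $j$ is
an even mollifier supported in $[-1,1]$, and let $h\to0$. Fix $t$, a
function $f\in L^2$, and a compactly supported Lipschitz function $c$.
The commutator lemma of Friedrichs and DiPerna--Lions
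\cite[Lemma II.1]{DL} and Eq.~\eqref{eq:constraint} give
\begin{equation}\label{eq:comm}
\partial_s\bigl(cJf-J(cf)\bigr)\to0\ \text{ in }L^2\ ,\qquad
u\cdot Jv_s\to0\ \text{ in }L^1_{\rm loc}\ .
\end{equation}
The two expressions are bounded by $C\norm{c_s}_\infty\norm f_2$ and
$C\norm{u_s}_2\norm v_2$, so these limits may be integrated over $t$.
Since $J$ is symmetric, the first one implies
\begin{equation}\label{eq:comm2}
\int c\,f\cdot Jf_s\,ds\to-\frac12\int c_s|f|^2\,ds\ .
\end{equation}
Moreover,
$u\cdot Ju_s=-\frac12\int j_h'(s-s')|u(s)-u(s')|^2ds'$ is bounded by
$C\int_{s-h}^{s+h}\kappa^2$. It therefore tends to zero boundedly at
every point $(s,t)$.

Let $\phi$ be a scalar test function. We test the equation with
$\varphi=\phi Ju$, which is smooth in $s$ and Lipschitz in $t$. With
$\theta=u\cdot\varphi_s$, we obtain
\[
\iint\bigl(\rho v\cdot\varphi_t-bu_s\cdot\varphi_{ss}-g\cdot\varphi_s\bigr)
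=\int\theta\,d\ell-\iint\Lambda\theta_t\ .
\]
By Eq.~\eqref{eq:comm2}, the left hand side converges to
\[
\iint\Bigl(\rho\tau\phi_t-\tfrac12(\rho\phi)_s|v|^2-2b\phi_s\kappa^2
+\tfrac12(b\phi)_s\kappa^2-\phi\,g\cdot u_s\Bigr)\ .
\]
Since $\theta\to\phi_s$ boundedly at every point,
$\int\theta\,d\ell\to\int\phi_s\,d\ell$. Finally,
\[
\theta_t=\phi_{st}\,u\cdot Ju+\phi_t\,u\cdot Ju_s
+\phi_s\,(v_s\cdot Ju+u\cdot Jv_s)
+\phi\,(v_s\cdot Ju_s+u\cdot Jv_{ss})\ .
\]
When paired with $\Lambda$, the first term converges to
$\iint\Lambda\phi_{st}$ and the second to zero. The third tends to zero
because $u\cdot v_s=0$ in $H^{-1}$. With $c=\Lambda\phi$, the fourth
equals
\[
\iint v_s\cdot\bigl(cJu_s-J(cu_s)\bigr)-\iint c_s\,u\cdot Jv_s\ .
\]
If $c_s$ is bounded, this tends to zero by Eq.~\eqref{eq:comm}. If
$v_s\in L^2$, it tends to zero because $J$ converges strongly to the
identity on $L^2$. Thus the right hand side converges to the pairing of
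$\lambda$ with $\phi_s$, which proves the claim.
\end{proof}

\section{Estimates}\label{sect:est}

On the line, let $B_L=(-L,L)$. On the loop, let $B_L=\M$ for every $L$,
and read $H^k_0(B_L)$ as $H^k(\M)$. We assume from now on that $x_0$ is
not straight, which is automatic on the loop. Constants may depend on
the data, on the coefficients, and on a bounded region of space-time,
but not on the approximation parameters.

\subsection{The wire cannot become straight}

\begin{lemma}\label{lem:straight}
For every $C_0$ there are $L_0$ and $\delta>0$ with the following
property. If $L\ge L_0$, and $x\in H^2(B_L)$ satisfies
\[
\norm{x-x_0}_{L^2(B_L)}+\norm{x_{ss}}_{L^2(B_L)}\le C_0\ ,\qquad
\norm{\,|x_s|^2-1}_{L^2(B_L)}\le\delta\ ,
\]
then $\norm{x_s\wedge e}_{H^{-1}(B_{L_0})}\ge\delta$ for every unit
vector $e$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $L_0=j$ and $\delta=1/j$. A
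subsequence converges locally in $C^1$ to a curve $x$ on $\M$ with
$x-x_0\in L^2$ whose tangent is a constant unit vector $e$. On the loop
this is impossible. On the line, $e\cdot(x-x_0)$ is square integrable
and has derivative $1-e\cdot u_0\ge0$. Hence it vanishes, and $u_0=e$, a
contradiction.
\end{proof}

\subsection{Wires with friction everywhere}

\begin{lemma}\label{lem:approx}
Let $a_n=a+1/n$. For each $n\ge1$ there are $L_n\ge n$ and a pair
$(x,m)$ on $B_{L_n}\times[0,n]$ with
\[
|u|=1\ ,\quad x(\cdot,0)=x_0\ ,\quad m_s=\rho v\ ,\quad
v\in L^2H^1_0(B_{L_n})\ ,
\]
which satisfies the energy inequality \emph{(i)} with friction $a_n$,
and Eq.~\eqref{eq:wedge} with $g=a_nu_t$. On every bounded region, $m$
is bounded in $L^\infty H^1$, uniformly for large $n$.
\end{lemma}

\begin{proof}
The energy inequality will give the first bound in
Lemma~\ref{lem:straight} on $[0,T]$, with some $C_0=C_0(T)$. Choose
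$L_n\ge n$ larger than the corresponding $L_0$ for $T=1,\dots,n$, and
set $B=B_{L_n}$.

We first drop the constraint, and solve Eq.~\eqref{eq:main} with
friction $a_n$ and
\[
\lambda=\eps^{-1}u\cdot u_t\ ,\qquad x-x_0\in H^2_0(B)\ .
\]
Use Galerkin's method for $x-x_0$, taking as initial velocity the
orthogonal projection of $v_0$ in $L^2(\rho\,ds)$. The approximations
satisfy
\begin{equation}\label{eq:penal}
E(t)+\int_0^t\!\!\int_B\Bigl(a_n|u_t|^2+\eps^{-1}(u\cdot u_t)^2\Bigr)\le E_0\ ,
\end{equation}
so they exist on $[0,n]$. Along a subsequence, $u$ converges uniformly
and $u_t$ weakly in $L^2$. The limit is a solution that satisfies
Eq.~\eqref{eq:penal}. Define $m$ by the second equation
in~\eqref{eq:m}, with initial value $m_0$. Then $m_s=\rho v$. Since
$m\in L^\infty H^1$ and $m_t\in L^2H^{-1}$, the product rule gives
Eq.~\eqref{eq:wedge}.

By Eq.~\eqref{eq:penal}, $\norm{\,|u|^2-1}_2\le2(\eps nE_0)^{1/2}$. So
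Lemma~\ref{lem:straight} applies on $[0,T]$ for $T\le n$ when $\eps$ is
small. On $B_{L_0}$, $m$ differs from its value at $s=0$ by a bounded
amount. With Eq.~\eqref{eq:wedge}, it follows that
\[
\delta\,|m(0,t)|\le\norm{\omega(\cdot,t)}_{H^{-1}(B_{L_0})}+C
\le C+C\int_0^t|m(0,t')|\,dt'\ .
\]
Gronwall's inequality gives the bound on $m$, uniformly in $\eps$ and
$n$.

Now let $\eps\to0$ along a subsequence. Denote the weak limits by
$u,v,m$, and the differences from these limits by a tilde. Both $u^\eps$
and $\omega^\eps$ converge uniformly, and $|u|=1$. Hence
$u\wedge\tilde m\to0$, that is, $\tilde m-(u\cdot\tilde m)u\to0$,
uniformly. Since $\tilde v$ is bounded in $L^2H^1_0$,
\[
\iint\rho|\tilde v|^2=-\iint\tilde m\cdot\tilde v_s
=-\iint(u\cdot\tilde m)(u\cdot\tilde v_s)+o(1)\ .
\]
But $u\cdot\tilde v_s=u^\eps\cdot u^\eps_t-\tilde u\cdot u^\eps_t$ tends
to zero in $L^2$, by Eq.~\eqref{eq:penal}. Thus $v^\eps\to v$ strongly,
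and Eq.~\eqref{eq:wedge} passes to the limit.
\end{proof}

\subsection{The tension}

\begin{lemma}\label{lem:tension}
The pairs in Lemma~\ref{lem:approx} satisfy Eq.~\eqref{eq:m}, and
Eq.~\eqref{eq:pseudo} with $b=\beta$, for a tension
$\lambda=\Lambda_t+\ell$ with
\begin{equation}\label{eq:Lambda}
\Lambda_s=\rho\tau-\Gamma(t)\ .
\end{equation}
Here $\Gamma=0$ on the line, and $\Gamma$ is the average of $\rho\tau$
on the loop. On every bounded region, uniformly for large $n$, $\Lambda$
is bounded in $L^\infty W^{2,1}$, $\ell$ in $L^2L^1$, and $\Gamma$ in
$H^1$.
\end{lemma}

\begin{proof}
The distribution $N=m_t+(\beta u_s)_s-g$ lies in $H^{-1}$ of space-time,
and $u$ lies in the algebra $H^1\cap L^\infty$ of space-time.
Eq.~\eqref{eq:wedge} says that $N$ annihilates $\Omega u$ for every
smooth, compactly supported field $\Omega$ of skew-symmetric matrices.
By approximation, the same holds for $\Omega=\psi\otimes u-u\otimes\psi$
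with a test function $\psi$. In this case $\Omega u=\psi-\theta u$ with
$\theta=u\cdot\psi$, and so
\[
N(\psi)=N(\theta u)
=-\iint\Bigl((u\cdot m)\,\theta_t+(m\cdot u_t+\beta\kappa^2)\,\theta\Bigr)\ .
\]
This is Eq.~\eqref{eq:m} with
$\lambda=(u\cdot m)_t-m\cdot v_s-\beta\kappa^2$. Since $v_s\in L^2$,
Lemma~\ref{lem:pseudo} gives Eq.~\eqref{eq:pseudo}.

It remains to represent $\lambda$ in a way that does not use $v_s$. Fix
a test function $\chi(s)$, supported in $B_1$, with integral one. Define
$\Lambda$ by Eq.~\eqref{eq:Lambda} and
$\int\chi\Lambda=\int\chi\,u\cdot m$. It is bounded in
$L^\infty W^{2,1}$ by Eq.~\eqref{eq:constraint}. The term $g\cdot u_s$
is bounded in $L^2L^1$, so on the loop the average of
Eq.~\eqref{eq:pseudo} bounds $\Gamma_t$ in $L^2$. For
$\ell=\lambda-\Lambda_t$ we have
\[
\Bigl(\ell+\tfrac12\rho|v|^2+\tfrac32\beta\kappa^2\Bigr)_s
=\Gamma_t+\tfrac12\rho_s|v|^2-\tfrac12\beta_s\kappa^2+g\cdot u_s\ ,
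\]
and $\int\chi\ell=\int\bigl((\chi m)_s\cdot v-\chi\beta\kappa^2\bigr)$.
These two identities bound $\ell$. The function $u\cdot m-\Lambda$ is
bounded and has an integrable time derivative, so both representations
of $\lambda$ give the same product~\eqref{eq:product}.
\end{proof}

\section{Weak Limits}\label{sect:limit}

\subsection{Splitting the oscillations}

We now mark the solutions of Section~\ref{sect:est} by a superscript
$n$, and pass to a subsequence along which all bounded quantities
converge weakly. Letters without a superscript denote the limits, and a
tilde denotes a difference, as in $\tL=\Lambda^n-\Lambda$. The tangents
converge locally uniformly. The limit satisfies (i) and
Eqs.~\eqref{eq:constraint} and~\eqref{eq:Lambda}, and $g=au_t$. Since
$\Gamma^n$ converges locally uniformly, so does
$\tL_s-\rho\tilde\tau$, with limit zero.

By Eqs.~\eqref{eq:product} and~\eqref{eq:m}, the function
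$p^n=m^n-\Lambda^nu^n$ solves
\begin{equation}\label{eq:p}
p^n_t=-(\beta u^n_s+\Lambda^nv^n)_s+\Lambda^n_sv^n+\ell^nu^n+g^n\ .
\end{equation}
Hence $p^n$ also converges locally uniformly, and so
\begin{equation}\label{eq:q}
q:=\tilde m-\tL u=\tilde p+\Lambda^n\tilde u\to0
\end{equation}
locally uniformly. With $z=q_s/\rho$, the velocity splits as
\begin{equation}\label{eq:split}
\tilde v=z+\rho^{-1}\bigl(\tL_su+\tL u_s\bigr)\ .
\end{equation}

For a sequence that is locally bounded in $L^\infty L^1$, we write
$\wl{\,\cdot\,}$ for its weak limit against test functions in $L^1C_c$,
after passing to a further subsequence. The limit is a measure in $s$
for almost every $t$. Call a sequence that is locally bounded in
$L^\infty L^2$ \emph{compact} if it is precompact in $L^2_{\rm loc}$ for
almost every fixed $t$. Call it \emph{null} if it tends weakly to zero
in $L^2_{\rm loc}$ for almost every fixed $t$. By dominated convergence
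in $t$,
\begin{equation}\label{eq:rule}
\wl{\text{compact}\cdot\text{null}}=0\ .
\end{equation}
The sequences $z$ and $\tilde u_s$ are null, because $q$ and $\tilde u$
tend to zero uniformly. A compact sequence stays compact when multiplied
by $\Lambda^n$, $\tL$, $\tL_s$ or $\tilde\tau$, since these are bounded
in $L^\infty W^{1,1}$. In particular, $v^n-z$ is compact.

Set $f=z\cdot\tilde u_s$, and define
\begin{equation}
\begin{aligned}
&R=\wl{\tL^2}\ ,&&S=\rho^{-1}\wl{\tL_s^2}\ ,&&Q=\rho^{-1}\kappa^2R\ ,\\
&K=\rho\wl{|z|^2}\ ,&&P=\beta\wl{|\tilde u_s|^2}\ ,&&I=K+P\ ,\\
&Y=\wl{\tL f}\ ,&&Z=\wl{\tL_sf}\ .
\end{aligned}
\end{equation}
The functions $R$ and $R_s=2\wl{\tL\tL_s}$ are locally bounded. By
Eqs.~\eqref{eq:split} and~\eqref{eq:rule},
\begin{equation}\label{eq:moments}
\rho\wl{|\tilde v|^2}=K+S+Q\ ,\quad
\wl{\tL\tilde v}=\frac{R_s}{2\rho}u+\frac R\rho u_s\ ,\quad
\wl{\tL_s\tilde v}=Su+\frac{R_s}{2\rho}u_s\ .
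\end{equation}
The energy inequality for $x^n$ now gives, for almost every $t$,
\begin{equation}\label{eq:budget}
\int_\M(I+S+Q)\le2\bigl(E_0-E(t)\bigr)\ .
\end{equation}

\begin{lemma}\label{lem:constraint}
We have $\wl f=0$, and
\begin{align}
\Bigl(\frac{R_s}{2\rho}\Bigr)_s&=S+Q+Y\ ,\label{eq:C1}\\
S_s&=\frac{\rho_s}\rho S+\frac{\kappa^2R_s}\rho+2Z\ .\label{eq:C2}
\end{align}
\end{lemma}

\begin{proof}
Subtract Eq.~\eqref{eq:constraint} for $x^n$ and for $x$, and insert
Eq.~\eqref{eq:split}:
\[
\tilde\tau_s=f+\rho^{-1}\kappa^2\tL
+\bigl(u_s\cdot z+\tilde u_s\cdot(v^n-z)\bigr)\ .
\]
Multiply by $1$, by $\tL$, and by $2\tilde\tau$, and take weak limits.
Each time the last bracket drops out, by Eq.~\eqref{eq:rule}. The claims
follow from $\wl{\tL\tilde\tau}=R_s/2\rho$,
$\wl{\tL_s\tilde\tau}=S$ and $\wl{\tilde\tau^2}=S/\rho$.
\end{proof}

\subsection{The limiting equation}

\begin{lemma}\label{lem:limit}
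With $b=\beta+R/\rho$ and $\lambda=\Lambda_t+\ell$, the limit satisfies
\begin{equation}\label{eq:limit}
\rho v_t+(bu_s)_{ss}=\bigl((\lambda-Q-Y)u+g\bigr)_s\ .
\end{equation}
It also satisfies Eq.~\eqref{eq:wedge} with $b$ in place of $\beta$.
\end{lemma}

\begin{proof}
By Eqs.~\eqref{eq:product}, \eqref{eq:moments} and~\eqref{eq:C1}, the
limit of $\lambda^nu^n$ differs from $\lambda u$ by
\[
-\wl{\tL\tilde v}_s+\wl{\tL_s\tilde v}
=-\Bigl(\frac R\rho u_s\Bigr)_s-(Q+Y)u\ .
\]
This proves Eq.~\eqref{eq:limit}. The second claim follows from
$\wl{\tilde v\wedge\tilde m}=\wl{\tL\tilde v}\wedge u
=-\rho^{-1}R\,u\wedge u_s$.
\end{proof}

\begin{lemma}\label{lem:virial}
We have $K-P=2Y$. On the open set where $a>0$, $K=P=0$.
\end{lemma}

\begin{proof}
Both $p^n$ and $\tilde u$ lie locally in $L^\infty H^1$, with time
derivatives in $L^2H^{-1}$. So we may test Eq.~\eqref{eq:p} with
$\phi\tilde u$, and use $\tilde u_t=\tilde v_s$. The terms that contain
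an undifferentiated $\tilde u$ tend to zero, and so does
$\iint\phi_s\,p^n\cdot\tilde v$. What remains is
\[
\wl{p^n_s\cdot\tilde v}=\wl{(\beta u^n_s+\Lambda^nv^n)\cdot\tilde u_s}\ .
\]
By Eq.~\eqref{eq:rule}, the right hand side is $P+\wl{\Lambda^nf}$.
Since $p^n=p+q-\Lambda^n\tilde u$, the left hand side is
$K-\wl{\Lambda^nf}$. Finally, $\wl{\Lambda^nf}=Y$ because $\wl f=0$.

If $\phi$ is supported where $a>0$, then $\phi\tilde v$ is bounded in
$L^2H^1$, and
\[
\int\phi\,dK=\lim\iint\phi\,q_s\cdot\tilde v
=-\lim\iint q\cdot(\phi\tilde v)_s=0\ .
\]
On this set, therefore, $z\to0$ in $L^2_{\rm loc}$. Thus $Y=0$ and
$P=K=0$ there.
\end{proof}

\subsection{Propagation along the wire}

Let $\zeta=\sqrt{\rho\beta}$.

\begin{prop}\label{prop:transport}
Fix $T>0$. Let $k(s)$ be a continuous function such that, on each
bounded interval, $|(\tL/\zeta)_s|\le k$ for $0<t<T$ and all large $n$.
Then
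\[
{\cal I}=\Bigl(\frac\beta\rho\Bigr)^{1/4}\int_0^TI\,dt
\]
is a locally Lipschitz function of $s$, and
$|{\cal I}'|\le\frac12k\,{\cal I}$. In particular, ${\cal I}$ vanishes
everywhere or nowhere.
\end{prop}

By Lemma~\ref{lem:tension}, such a function $k$ always exists.

\begin{proof}
We pass to the limit in Eq.~\eqref{eq:pseudo} for $x^n$. The friction
term converges to $g\cdot u_s$. Indeed,
\[
\Bigl|\iint\phi\,g^n\cdot\tilde u_s\Bigr|^2
\le E_0\iint\phi^2a_n|\tilde u_s|^2\to0\ ,
\]
because $aP=0$ by Lemma~\ref{lem:virial}. Write $D=K+S+Q$, and let $F$
denote the right hand side of Eq.~\eqref{eq:pseudo}, evaluated at the
weak limits $x,\lambda,g$ with $b=\beta$. We obtain
\[
(\rho\tau)_t=F+\Bigl(\tfrac12D+\tfrac32P\Bigr)_s
-\frac{\rho_s}{2\rho}D+\frac{\beta_s}{2\beta}P\ .
\]
On the other hand, Lemma~\ref{lem:pseudo} applies to
Eq.~\eqref{eq:limit}, since $R_s$ and $\Lambda_s$ are locally bounded
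and $Q+Y$ is a measure. It gives
\[
(\rho\tau)_t=F+\Bigl(-Q-Y+\tfrac32Q\Bigr)_s
+\frac{\kappa^2R_s}{2\rho}-\frac{\rho_s}{2\rho}Q\ .
\]
Subtract these identities. By Lemma~\ref{lem:virial},
$\frac12K+\frac32P+Y=I$, and so
\[
\Bigl(I+\tfrac12S\Bigr)_s=\frac{\rho_s}{2\rho}(K+S)
-\frac{\beta_s}{2\beta}P+\frac{\kappa^2R_s}{2\rho}\ .
\]
Subtracting one half of Eq.~\eqref{eq:C2} removes both $S$ and the
curvature:
\[
I_s=\frac{\rho_s}{2\rho}K-\frac{\beta_s}{2\beta}P-Z\ .
\]
Inserting $K=\frac12I+Y$ and $P=\frac12I-Y$, we arrive at
\begin{equation}\label{eq:transport}
\Bigl(\frac\rho\beta\Bigr)^{1/4}
\Bigl(\Bigl(\frac\beta\rho\Bigr)^{1/4}I\Bigr)_s
=\frac{\zeta_s}\zeta Y-Z
=-\Bigl\langle\Bigl(\frac\tL\zeta\Bigr)_s\,\zeta f\Bigr\rangle\ .
\end{equation}
Since $\zeta|f|\le\frac12(\rho|z|^2+\beta|\tilde u_s|^2)$, the right
hand side is bounded by $\frac12kI$. Integrating over $t$ gives
$|{\cal I}'|\le\frac12k\,{\cal I}$ as an inequality between measures.
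Hence ${\cal I}$ is locally of bounded variation, therefore locally
bounded, and therefore locally Lipschitz. The last claim follows from
Gronwall's inequality.
\end{proof}

\section{Proof of Theorems~\ref{thm:line}--\ref{thm:loop}}\label{sect:proof}

\subsection{Initial values and strong convergence}

On the line, set $\mu(s)=1+|\int_0^s\rho|$. We will use two elementary
facts. First, $\rho/\mu$ is not integrable at either end. Second, by the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:growth}
\sigma(s)^2\le\mu(s)\Bigl(\sigma(0)^2+\int\frac{\sigma_s^2}\rho\Bigr)
\qquad\text{for }\sigma\in H^1_{\rm loc}\ .
\end{equation}

\begin{lemma}\label{lem:initial}
The limit $x$ satisfies \emph{(iii)}.
\end{lemma}

\begin{proof}
Let $t_j\to0$ through times at which (i), the relations $m_s=\rho v$ and
$\omega=u\wedge m$, and the local bound on $m$ hold. Along a
subsequence, $v(\cdot,t_j)$ converges weakly in $L^2(\rho\,ds)$ to some
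$v^*$, and $m(\cdot,t_j)$ converges locally uniformly to some $m^*$.
Since $u$ and $\omega$ are continuous, $u_0\wedge(m^*-m_0)=0$. Thus
$m^*-m_0=\sigma u_0$ and $\rho(v^*-v_0)=(\sigma u_0)_s$ for some
$\sigma\in H^1_{\rm loc}$. With $\tau_0=u_0\cdot v_0$, the compatibility
of the data gives
\[
\rho(v^*-v_0)\cdot v_0=(\sigma\tau_0)_s\ .
\]
The integral of this function vanishes. On the loop that is clear. On
the line, $\sigma\tau_0$ has limits at $\pm\infty$, and these are zero
because $\int(\sigma\tau_0)^2\rho/\mu<\infty$ by
Eq.~\eqref{eq:growth}. Therefore
$\int\rho|v^*|^2=\int\rho|v_0|^2+\int\rho|v^*-v_0|^2$. Since
$u_s(\cdot,t_j)$ converges weakly to $\partial_su_0$ and $E(t_j)\le E_0$,
we conclude that $v^*=v_0$ and $E(t_j)\to E_0$. Hence the convergence is
strong.
\end{proof}

\begin{lemma}\label{lem:strong}
If $I=0$, then $v^n\to v$ and $u^n_s\to u_s$ in $L^2_{\rm loc}$, and $x$
is a global weak solution of Eq.~\eqref{eq:main}.
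\end{lemma}

\begin{proof}
We have $Y=0$. By Eq.~\eqref{eq:C1}, for almost every $t$ the function
$h=R_s/2\rho$ satisfies $h_s=S+Q\ge0$. On the loop it follows that
$S=Q=0$. On the line, $h^2\le RS/\rho$ by the Cauchy--Schwarz
inequality, and $R\le C\mu$ by Eq.~\eqref{eq:growth} and the energy
bound. Hence $\int h^2\rho/\mu\le C\int S<\infty$. Since $h$ is
monotone, it vanishes, and again $S=Q=0$.

Strong convergence now follows from Eq.~\eqref{eq:moments}. Since $Q=0$
means $Ru_s=0$, Eq.~\eqref{eq:limit} reduces to Eq.~\eqref{eq:main}.
Together with Lemma~\ref{lem:initial}, this proves (i)--(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:friction}]
By Lemma~\ref{lem:virial}, ${\cal I}$ vanishes on an interval. By
Proposition~\ref{prop:transport}, it vanishes identically, for every
$T$. Now apply Lemma~\ref{lem:strong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
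Suppose that $x_0$ is not straight, and fix $T$. Since $\tau^n$ vanishes
at $s=L_n$ and $\zeta$ is nondecreasing, Eq.~\eqref{eq:constraint} gives
\[
|\tau^n(s,t)|\le\int_s^{L_n}|u^n_s|\,|v^n|\le\frac{E_0}{\zeta(s)}
\qquad(0\le s\le L_n)\ .
\]
The same bound holds for $\tau$. For $s\ge0$ and $t<T$, therefore,
\[
|\tL_s|\le2E_0\frac\zeta\beta\ ,\qquad
|\tL|\le A(s):=C+2E_0\int_0^s\frac\zeta\beta\ .
\]
On $[0,\infty)$ we may thus take $k=2E_0/\beta+A\zeta'/\zeta^2$ in
Proposition~\ref{prop:transport}. An integration by parts shows that
\[
\int_0^\infty k\,ds\le\frac{A(0)}{\zeta(0)}
+4E_0\int_0^\infty\frac{ds}\beta<\infty\ .
\]
Hence ${\cal I}(s)\ge c\,{\cal I}(0)$ for all $s\ge0$, with $c>0$. By
Eq.~\eqref{eq:budget},
\[
2E_0T\ge\int_0^\infty\Bigl(\frac\rho\beta\Bigr)^{1/4}{\cal I}\,ds
\ge c\,{\cal I}(0)\int_0^\infty\Bigl(\frac\rho\beta\Bigr)^{1/4}ds\ .
\]
The last integral diverges, so ${\cal I}(0)=0$ and ${\cal I}\equiv0$.
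Since $T$ is arbitrary, Lemma~\ref{lem:strong} applies.

Now let $x_0$ be straight, with tangent $e$, and let $x$ be a weak
solution. At each time, $e\cdot(x-x_0)$ is square integrable and has
derivative $e\cdot u-1\le0$. Hence $u=e$ and $x=x_0$, and (iii) forces
$v_0=0$. Conversely, the line at rest is a solution.
\end{proof}

\subsection{The uniform loop}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
By Lemmas~\ref{lem:limit} and~\ref{lem:initial}, the limit solves the
equation in~\eqref{eq:relaxed} and satisfies (i) and (iii). To bound
$R$, we adapt the argument for the spectral bound in~\cite{BT}. Fix $t$
and $s_0$, and let $e=u(s_0,t)$. Since $e\cdot u$ has mean zero, it
vanishes somewhere. Hence $|\tL(s_0,t)|\le\int|(\tL u)_s|$, and
$\tL^2\le2\pi\int(\tL_s^2+\kappa^2\tL^2)$. In the limit,
$R\le2\pi\int(S+Q)$, and Eq.~\eqref{eq:budget} gives the stated bound.

Let $\bar x$ be a smooth solution on $[0,T]$ with the same data. Denote
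its tangent, tension and so on by a bar, with $\bar m(\cdot,0)=m_0$. Set
$w=x-\bar x$ and $\nu=m-\bar m$, so that $\nu_s=w_t$. The skew-symmetric
matrix $\Omega=\bar u_t\otimes\bar u-\bar u\otimes\bar u_t$ satisfies
$\Omega\bar u=\bar u_t$. Define
\begin{align*}
H&=\tfrac12\int\bigl(|w_t|^2+|w_{ss}|^2\bigr)+E_0-E(t)\ ,\\
G&=H+\int\bigl(\nu\cdot\Omega w_s+\tfrac12\bar\lambda|w_s|^2\bigr)\ .
\end{align*}
Using conservation of energy for $\bar x$ and
$\frac12|w_s|^2=-\bar u\cdot w_s$, we can write
\[
G=2E_0+\int\bigl(m\cdot\Omega u-\bar m\cdot\Omega w_s
-u_s\cdot\bar u_s-\bar\lambda\,\bar u\cdot w_s\bigr)\ .
\]
The last three terms are affine in $x$, with smooth coefficients. The
first is linear in $\omega$, and Lemma~\ref{lem:limit} gives
\[
\frac d{dt}\int m\cdot\Omega u
=\int\bigl(m\cdot\Omega_tu-m\cdot\Omega_sv+(1+R)\,u_s\cdot\Omega_su\bigr)\ .
\]
So $G$ is absolutely continuous, with $G(0)=0$. Insert
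$\bar m_t=\bar\lambda\bar u-\bar u_{ss}$ and
$\bar u_{tt}=\Omega_t\bar u+\Omega\bar u_t$, and integrate by parts. The
result is
\[
G'=\int\Bigl(R\,u_s\cdot\Omega_su+w_{ss}\cdot\Omega_sw_s
+\nu\cdot(\Omega_tw_s-\Omega_sw_t)+\tfrac12\bar\lambda_t|w_s|^2\Bigr)\ .
\]
Let $y=\norm w_2^2+\norm{\omega-\bar\omega}_{H^{-1}}^2$. Since
$\bar u\wedge\nu=\omega-\bar\omega-w_s\wedge m$ and $\nu_s=w_t$,
Lemma~\ref{lem:straight} applied to $\bar x$ gives
$\norm\nu_\infty^2\le C(H+y)$. We also have $R\le4\pi H$, and $H$ is
bounded. With Eq.~\eqref{eq:wedge} for both motions, it follows that
$|G'|+|y'|\le C(H+y)$. Finally,
$\norm{w_s}_2^2\le\norm w_2\norm{w_{ss}}_2$ implies
$|G-H|\le\frac12H+Cy$. Gronwall's inequality, applied to $G+C'y$ with
large $C'$, shows that $H=y=0$. Hence $x=\bar x$ and $R=0$ on $[0,T]$.
\end{proof}

\begin{remark}\label{rem:example}
On the uniform frictionless loop, sequences of smooth solutions with
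bounded energy can have $R\ne0$. In $\R^4=\mathbb C^2$, take
\[
u=\bigl(\sqrt{1-r^2}\,e^{is},\ r\,e^{iNs}\bigr)\ ,\qquad
r=N^{-1}A(N^2t)\ ,
\]
and let $x$ be the primitive of $u$ with mean zero. For a tension that
depends only on $t$, Eq.~\eqref{eq:main} reduces to a mechanical system
with one degree of freedom. Its solution with $A(0)=1$ and $A'(0)=0$ is
periodic, has $E\le2\pi$, and satisfies
\[
(A')^2\Bigl(1+\frac{A^2}{1-A^2/N^2}\Bigr)=(1-N^{-2})(1-A^2)\ .
\]
Here $\tau=0$ and $\Lambda=u\cdot m=(1-N^{-2})(AA')(N^2t)$. As
$N\to\infty$, the function $A$ converges to a nonconstant periodic
function. Thus $\Lambda$ tends weakly to zero, while $\Lambda^2$ tends
weakly to a positive constant. The initial data in this example do not
converge strongly, so it does not rule out the existence of weak
solutions. It shows that the compactness behind
Theorems~\ref{thm:line} and~\ref{thm:friction} cannot hold for every
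wire.
\end{remark}

\end{document}
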